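\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{coro}{Corollary}[section]

\begin{document}

\title[Stability of periodic peaks at all frequencies]
{The Non-Linear Schr\"odinger Equation with a periodic $\delta$--interaction: all frequencies and the sharp power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q55, 35B35, 34C25.}
\keywords{NLS-$\delta$ equation, periodic standing waves, orbital stability, period function}

\begin{abstract}
We study the positive standing waves of the periodic Schr\"odinger equation with focusing nonlinearity $|u|^pu$ and an attractive or repulsive point defect. At each frequency above the linear threshold exactly one of them is monotone on a half period, and all the others are unstable in $H^1_{per}$. The monotone wave is stable for all frequencies, periods and strengths of the defect if and only if $p\leq(5+\sqrt{57})/4$. For the cubic equation we classify all positive waves and decide the stability of each one, both in $H^1_{per}$ and in its even subspace. In particular, the slope condition which Angulo and Ponce expected for all dnoidal-peak waves holds for an attractive defect, and fails below a unique threshold for a repulsive one.
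\end{abstract}

\maketitle

\section{Introduction}

Consider the focusing Schr\"odinger equation with a point defect (NLS-$\delta$)
\begin{equation}\label{nls}
i\partial_tu+\partial_x^2u+Z\delta(x)u+|u|^pu=0,
\end{equation}
where $p>0$ and $\delta$ is the Dirac mass at the origin. The defect is attractive if $Z>0$ and repulsive if $Z<0$. A positive standing wave is a solution $e^{i\omega t}\varphi(x)$ with $\varphi>0$, so that
\begin{equation}\label{ell}
-\varphi''+\omega\varphi-Z\delta(x)\varphi=\varphi^{p+1}.
\end{equation}
The defect destroys translation invariance, and stability is understood modulo the phase alone.

\begin{defi}
The wave $e^{i\omega t}\varphi$, or simply $\varphi$, is stable in a space $X$ if to each $\epsilon>0$ there corresponds $\epsilon'>0$ such that every solution with $\|u(0)-\varphi\|_X<\epsilon'$ is global and satisfies $\inf_\theta\|u(t)-e^{i\theta}\varphi\|_X<\epsilon$ for all $t$. It is unstable in $X$ if this fails.
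\end{defi}

On the line, \eqref{ell} has one positive even solution in $H^1(\mathbb R)$ for each $\omega>Z^2/4$. Among the results of \cite{ghw}, \cite{foo}, \cite{fj} and \cite{lffks} are the following.
\begin{enumerate}
\item[$\bullet$] If $Z>0$ and $p\leq4$, the wave is stable at every frequency.
\item[$\bullet$] If $Z<0$ and $p\leq 2$, then at every frequency it is unstable in $H^1(\mathbb R)$ and stable under even perturbations.
\end{enumerate}

In the periodic setting with $Z=0$, Angulo \cite{a1} proved the stability of the dnoidal waves of the cubic equation, and the quintic equation was treated in \cite{an} and \cite{hss}. These works use explicit profiles. For a general power the monotonicity of the period function is known, see Yagasaki \cite{y} and Benguria, Depassier and Loss \cite{bdl}. Period functions were used to study the mass of cubic and quintic waves on graphs with loops in \cite{kmpx} and \cite{np}. Recently Dovetta and Guo \cite{dg} studied uniqueness and non-uniqueness of least energy solutions of given mass on compact graphs. On a segment they proved, in particular, that the mass of the monotone sign-changing solutions increases with the frequency for all subcritical powers.

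The periodic problem with $Z\neq0$ and $p=2$ was studied by Angulo and Ponce \cite{ap}; see \cite{a2} for sign-changing waves and \cite{pc} for computations of stationary states. For the period $2L$ they constructed a curve of \emph{dnoidal-peak} waves, with $\omega>Z^2/4$ and $\omega>\pi^2/(2L^2)$. Their main theorem concerns \emph{large} $\omega$. It states that the wave is stable in $H^1_{per}$ if $Z>0$, and that it is unstable in $H^1_{per}$ but stable in $H^1_{per,even}$ if $Z<0$. Large frequencies are needed for the slope condition $\partial_\omega\|\varphi\|^2>0$, which they expected to hold at every admissible frequency \cite[Subsection 6.4]{ap}.

In this paper we consider all the positive $2L$-periodic solutions of \eqref{ell}, for all $\omega\in\mathbb R$, $Z\neq0$ and $p>0$. Every such solution is even (Lemma \ref{even}). We say that it has \emph{type $n$} if $\varphi'$ has exactly $n$ zeros in $(0,L)$. Thus type $0$ means that $\varphi$ is monotone on $[0,L]$. The waves of \cite{ap} have type $0$ if $Z>0$ and type $1$ if $Z<0$. Let $\omega_0>-\pi^2/(4L^2)$ be the unique root of
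\begin{equation}\label{om0}
\sqrt{\omega}\tanh(\sqrt{\omega}L)=Z/2,
\end{equation}
where the left side means $-\sqrt{|\omega|}\tan(\sqrt{|\omega|}L)$ if $\omega<0$, and put
$$
p_*=\frac{5+\sqrt{57}}{4}=3.137\ldots
$$
Our main results are the following two theorems.

\begin{teo}\label{main1}
Let $p>0$, $L>0$ and $Z\neq0$.
\begin{enumerate}
\item There is no positive solution for $\omega\leq\omega_0$. For each $\omega>\omega_0$ there is exactly one solution $\phi_{\omega,Z}$ of type $0$, and it depends smoothly on $\omega$.
\item Every solution of type $n\geq1$ is unstable in $H^1_{per}$. If $n\geq2$, it is also unstable in $H^1_{per,even}$.
\item If $p\leq p_*$, then for every $\omega>\omega_0$ we have $\partial_\omega\|\phi_{\omega,Z}\|^2>0$, and $\phi_{\omega,Z}$ is stable in $H^1_{per}$.
\item If $p>p_*$, there are $\omega>0$ and $Z_0>0$, depending on $p$ and $L$, such that $\phi_{\omega,Z}$ exists and is unstable in $H^1_{per,even}$, hence in $H^1_{per}$, whenever $0<|Z|<Z_0$.
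\item If $p_*<p<4$, there is $C_p$ such that the conclusions of {\rm(3)} hold for all $\omega>\omega_0$ with $L^2\max\{\omega,Z^2/4\}\geq C_p$.
\end{enumerate}
\end{teo}

So for $p\leq p_*$ a positive wave is stable in $H^1_{per}$ exactly when it is monotone on a half period. This range of powers is optimal, and it is smaller than the range $p\leq 4$ for an attractive defect on the line.

\begin{teo}\label{main2}
Let $p=2$, $L>0$ and $Z\neq0$.
\begin{enumerate}
\item For each $n\geq1$ there is $\omega_n>\max\{Z^2/4,\,n^2\pi^2/(2L^2)\}$ such that the number of solutions of type $n$ is zero for $\omega<\omega_n$, one for $\omega=\omega_n$, and two for $\omega>\omega_n$.
\item For $\omega\geq\omega_1$ let $\zeta_{\omega,Z}$ be the solution of type $1$ with the smallest value of $Z\varphi(0)$. There is $\omega_c>\omega_1$ such that $\partial_\omega\|\zeta_{\omega,Z}\|^2$ has the sign of $\omega-\omega_c$ for all $\omega>\omega_1$.
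\item The positive waves which are stable in $H^1_{per}$ are exactly the $\phi_{\omega,Z}$ with $\omega>\omega_0$. Those which are stable in $H^1_{per,even}$ are exactly the $\phi_{\omega,Z}$ with $\omega>\omega_0$ and the $\zeta_{\omega,Z}$ with $\omega>\omega_c$.
\end{enumerate}
\end{teo}

The curve of \cite{ap} is a part of $\phi_{\omega,Z}$ if $Z>0$ and a part of $\zeta_{\omega,Z}$ if $Z<0$. Hence the hypothesis that $\omega$ is large can be removed from the first two assertions of their theorem, and in the third its sharp form is $\omega>\omega_c$. Proposition \ref{example} gives a wave with $\omega<\omega_c$ which meets all the hypotheses of their existence theorem. We also obtain uniqueness of ground states.

\begin{coro}\label{ground}
If $0<p\leq p_*$ and $Z\neq0$, then for each $M>0$ the energy has exactly one minimizer, up to a constant phase, on $\{u\in H^1_{per}:\|u\|^2=M\}$. It is one of the $\phi_{\omega,Z}$.
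\end{coro}

We do not locate all the changes of stability for $p>p_*$, and we do not treat the even stability of waves of type $1$ for $p\neq2$.

As in \cite{ap}, stability is deduced from the theory of Grillakis, Shatah and Strauss \cite{gss}. We obtain the information it requires from the logarithmic derivative of the profile. The slope condition rests on three facts.
\begin{enumerate}
\item[$\bullet$] For $p\geq 2$, the slope along a fixed monotone arc of the profile equation has at most one turning point as a function of the length of the arc, and that point is a maximum. This reduces the problem to $Z=0$.
\item[$\bullet$] For $Z=0$ the period function solves a Volterra equation with an explicit positive kernel. The resulting estimates reach $p=p_*$.
\item[$\bullet$] For $p=2$ the relevant period is a convex function of two suitable parameters, and the mass varies in the same direction as one of them.
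\end{enumerate}

Sections 2 and 3 fix the notation and recall the linear operator and the Cauchy problem. Section 4 describes the standing waves. Section 5 contains the spectral analysis, the slope conditions and the proofs of the theorems. An elementary estimate is left to the Appendix.

\section{Notation}

The spaces $L^2_{per}$ and $H^1_{per}$ consist of complex $2L$-periodic functions. We write $\langle u,v\rangle=\Re\int_{-L}^Lu\bar v\,dx$, also for the duality with $H^{-1}_{per}$, and $\|u\|^2=\langle u,u\rangle$. The letter $X$ stands for either $H^1_{per}$ or its even subspace $H^1_{per,even}$. Throughout,
$$
b=Z/2,\qquad \beta=\frac4p-1 .
$$
For functions on $[0,\infty)$, $\widehat g(z)=\int_0^\infty e^{-zt}g(t)\,dt$ is the Laplace transform. The complete elliptic integrals $\mathbf K$ and $\mathbf E$ are written as functions of the square of the modulus.

\section{The periodic $\delta$-interaction and well-posedness}

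Let $A_Z$ be the self-adjoint operator associated with the form $\|v'\|^2-Z|v(0)|^2$ on $H^1_{per}$. It acts as $-d^2/dx^2$ on
$$
D(A_Z)=\{v\in H^1_{per}\cap H^2((0,2L)):\ v'(0+)-v'(0-)=-Zv(0)\},
$$
and its resolvent is compact \cite[Section 3]{ap}. By \eqref{om0}, its lowest eigenvalue is $-\omega_0$, with positive eigenfunction $\cosh(\sqrt{\omega_0}(L-|x|))$, $|x|\leq L$. Testing \eqref{ell} against this function shows that positive solutions require $\omega>\omega_0$.

The nonlinearity is Lipschitz for the $L^2$ norm on bounded subsets of $H^1_{per}$. Therefore \cite[Theorem 3.7.1]{ca} applies for every $p>0$, as in \cite[Section 4]{ap}. It shows that \eqref{nls} is locally well posed in $X$, that solutions continue as long as their $X$ norm is bounded, and that $\|u\|^2$ and the energy
$$
E(u)=\frac12\|u'\|^2-\frac Z2|u(0)|^2-\frac1{p+2}\int_{-L}^L|u|^{p+2}dx
$$
are conserved.

\section{Periodic standing waves for NLS-$\delta$}

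\subsection{Reduction to a half period}

\begin{lema}\label{even}
Let $Z\neq0$. Every positive periodic solution of \eqref{ell} is even. The formula $U(y)=\varphi(L-y)$ identifies these solutions with the positive solutions of
\begin{equation}\label{bvp}
U''=\omega U-U^{p+1}\ \text{ on }[0,L],\qquad U'(0)=0,\qquad U'(L)=bU(L).
\end{equation}
\end{lema}

\begin{proof}
The first integral of the equation on $(0,2L)$ gives $\varphi'(0+)^2=\varphi'(0-)^2$. The jump $-Z\varphi(0)$ is not zero, so $\varphi'(0+)=-\varphi'(0-)=-b\varphi(0)$. Thus $\varphi(x)$ and $\varphi(2L-x)$ have the same Cauchy data at $0+$, and they coincide. This gives \eqref{bvp}. The converse follows by reflection.
\end{proof}

For $s>0$ let $U=U(y;s,\omega)$ solve $U''=\omega U-|U|^pU$ with $U(0)=s^{1/p}$ and $U'(0)=0$. If $s\neq\omega$, then $U$ is not constant and the zeros of $U$ and $U'$ are simple. Before the first zero of $U$ we define
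$$
w=\frac{U'}U,\qquad \rho=U^p,\qquad \sigma=U^{2-p},\qquad N(y)=\int_0^yU^2 .
$$
These are smooth functions of $(y,s,\omega)$, and the last condition in \eqref{bvp} reads $w(L)=b$. We have
\begin{equation}\label{ric}
w'=\omega-w^2-\rho,\qquad \rho'=pw\rho,\qquad w(0)=0,\quad\rho(0)=s,
\end{equation}
and, after eliminating $\rho$,
\begin{equation}\label{w2}
w''=(p-2)ww'-pw(\omega-w^2).
\end{equation}
In terms of the constant $c=\omega U^2-\frac2{p+2}U^{p+2}-U'^2$,
\begin{equation}\label{first}
\omega-w^2=\frac c{U^2}+\frac{2\rho}{p+2},\qquad w'=\frac c{U^2}-\frac{p\rho}{p+2}.
\end{equation}
If $c\leq0$, then $w'<0$. If $c>0$, then $w^2<\omega$, and $U$ is positive and periodic on $\mathbb R$.

\subsection{The linearized equation}

The linearization of \eqref{w2} is the operator
$$
Jh=-h''+(p-2)(wh)'+p(3w^2-\omega)h .
$$
Since $\sigma'=(2-p)w\sigma$, it satisfies
\begin{equation}\label{green}
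[\sigma(h_1'h_2-h_1h_2')]'=\sigma(h_1Jh_2-h_2Jh_1).
\end{equation}
Put $\psi=-w_s$ and $f=\rho_s/\rho$, where the subscripts denote partial derivatives. Differentiation of \eqref{ric} and \eqref{w2} gives
\begin{gather}
\psi'=\rho f-2w\psi,\qquad f'=-p\psi,\qquad \psi(0)=0,\quad\psi'(0)=1,\label{var}\\
J\psi=0,\qquad Jw'=0,\qquad Jw_\omega=pw.\label{Js}
\end{gather}
By \eqref{green} the Wronskian $\sigma(\psi'w'-\psi w'')$ is constant. As $w''=-2ww'-pw\rho$, this says that
\begin{equation}\label{wr}
\sigma\rho\,(fw'+pw\psi)=\sigma(0)\,w'(0).
\end{equation}

\begin{lema}\label{key}
The function $\chi=U^{(p-2)/3}w$ satisfies
\begin{equation}\label{chi}
J\chi=\kappa w^2\chi,\qquad \kappa=2p+\tfrac29(p-2)^2 .
\end{equation}
If $U>0$ on $[0,\ell]$ and $w\neq0$ on $(0,\ell)$, then $\psi>0$ on $(0,\ell]$.
\end{lema}

\begin{proof}
With $\alpha=(p-2)/3$ we have
$$
\chi''=U^\alpha(w''+3\alpha ww'+\alpha^2w^3),\qquad (w\chi)'=U^\alpha(2ww'+\alpha w^3).
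$$
Together with \eqref{w2} this gives $J\chi=(2p+2\alpha^2)U^\alpha w^3$. Suppose that $\psi$ has a first positive zero $y_1\leq\ell$. Then \eqref{green} yields
$$
(\sigma\psi'|\chi|)(y_1)=\kappa\int_0^{y_1}\sigma w^2|\chi|\psi>0,
$$
which is impossible because $\psi'(y_1)\leq0$.
\end{proof}

\subsection{Smooth curve of monotone peaks}

\begin{prop}\label{mono}
For $Z\neq0$ and $\omega>\omega_0$ there is exactly one solution of type $0$, and it is a smooth function of $\omega$.
\end{prop}

\begin{proof}
The function $\widetilde U=U/U(0)$ solves $\widetilde U''=\omega\widetilde U-s|\widetilde U|^p\widetilde U$, which also makes sense for $s=0$. For $s\geq 0$, $s\neq\omega$, let $\ell(s)\leq\infty$ be the first positive zero of $\widetilde U\widetilde U'$. Define
$$
W(s)=\begin{cases}
w(L;s,\omega),&\text{if }\ell(s)>L,\\
0,&\text{if }s=\omega,\text{ or if }\ell(s)\leq L\text{ and }\widetilde U'(\ell(s))=0,\\
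-\infty,&\text{if }\ell(s)\leq L\text{ and }\widetilde U(\ell(s))=0 .
\end{cases}
$$
The map $W:[0,\infty)\to[-\infty,\infty)$ is continuous. At $s\neq\omega$ this follows from continuous dependence and the simplicity of the zeros. At $s=\omega$ it holds because $\widetilde U\to1$ in $C^1([0,L])$.

Since $\omega>\omega_0$, we have $W(0)=\sqrt\omega\tanh(\sqrt\omega L)>b$. As $s\to\infty$, $\widetilde U(y/\sqrt s)$ converges to a solution of $v''=-|v|^pv$ which decreases to a simple zero. Hence $W(s)=-\infty$ for large $s$, and $W(s)=b$ has a positive root.

These roots are precisely the solutions of type $0$. Near each of them $W$ is smooth, and $W'=-\psi(L)<0$ by Lemma \ref{key}. So every crossing of the level $b$ is downward, and there is only one. The implicit function theorem gives the smoothness.
\end{proof}

\subsection{Smooth curves of dnoidal-peaks for $p=2$}\label{cubic}

Let $p=2$ and consider a solution of type $n\geq1$. Then $w$ is not monotone, so $c>0$. Put
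$$
r=\omega-\sqrt{2c},\qquad R=\omega+\sqrt{2c}.
$$
By \eqref{first} and \eqref{w2} we have $w^2\leq r$, $w'^2=(r-w^2)(R-w^2)$ and $w''=2w^3-2\omega w$. Therefore, with $\varepsilon=\pm1$,
\begin{equation}\label{sn}
w=\varepsilon\sqrt r\sin\vartheta,\qquad \vartheta'=\Delta(\vartheta):=\sqrt{R-r\sin^2\vartheta},\qquad\vartheta(0)=0 .
\end{equation}
This passage from a dnoidal to a snoidal function is a form of Landen's transformation \cite{byrd}. The number $\Theta=\vartheta(L)$ lies in $(n\pi,(n+1)\pi)$, and
\begin{equation}\label{par}
r=\frac{b^2}{\sin^2\Theta},\qquad L=\int_0^\Theta\frac{d\vartheta}{\Delta},\qquad\omega=\frac{r+R}2,\qquad s=\omega-\varepsilon\sqrt{rR},
\end{equation}
where $\varepsilon$ is the sign of $b\sin\Theta$.

Conversely, take $\Theta\in(n\pi,(n+1)\pi)$ and define $r$ by \eqref{par}. The integral in \eqref{par} decreases from $\infty$ to $0$ as $R$ runs over $(r,\infty)$. So \eqref{par} determines $R$, $\omega$ and $s>0$ as smooth functions of $\Theta$. The function $U(\cdot\,;s,\omega)$ has $2c=\omega^2-rR>0$, hence it satisfies \eqref{sn} and is a solution of type $n$. Thus $\Theta$ parametrizes bijectively all the pairs $(\omega,\varphi)$ of type $n$. A dot will denote $d/d\Theta$.

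\begin{prop}\label{fold}
There are $n\pi<\Theta_n^c<\Theta_n<(n+\frac12)\pi$ such that $\dot R$ has the sign of $\Theta-\Theta_n^c$ and $\dot\omega$ has the sign of $\Theta-\Theta_n$ on $(n\pi,(n+1)\pi)$. Both zeros are simple, and $\omega\to\infty$ at both ends of the interval.
\end{prop}

\begin{proof}
Differentiating the formula for $L$ we find
\begin{equation}\label{Rdot}
\frac{\dot R}2\int_0^\Theta\frac{d\vartheta}{\Delta^3}=\frac1{\Delta(\Theta)}+\frac{\dot r}2\int_0^\Theta\frac{\sin^2\vartheta}{\Delta^3}\,d\vartheta,\qquad \dot r=-2r\cot\Theta .
\end{equation}
For $\Theta\geq(n+\frac12)\pi$ we have $\dot r\geq0$, so $\dot R>0$ and $\dot\omega>0$.

For $\Theta<(n+\frac12)\pi$ we have $\dot r<0$, and we may use $r\in(b^2,\infty)$ as parameter. The substitution $t=\sqrt r\,|\sin\vartheta|$ on $[n\pi,\Theta]$ gives
\begin{equation}\label{F}
L=F(r,R):=n\int_0^\pi\frac{d\vartheta}{\sqrt{R-r\sin^2\vartheta}}+\int_0^{|b|}\frac{dt}{\sqrt{(r-t^2)(R-t^2)}} .
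\end{equation}
The first integrand is convex in $(r,R)$. The second has a positive definite Hessian, because $(x_1x_2)^{-1/2}$ has one for $x_1,x_2>0$. Also $F_R<0$. Therefore
$$
R_r=-\frac{F_r}{F_R},\qquad R_{rr}=-\frac{F_{rr}+2F_{rR}R_r+F_{RR}R_r^2}{F_R}>0 .
$$
By \eqref{Rdot}, $R_r=\dot R/\dot r\to-\infty$ as $r\downarrow b^2$. Since $R>r$, the derivative $R_r$ is positive for large $r$. So it takes each of the values $0$ and $-1$ once, and this defines $\Theta_n^c$ and $\Theta_n$. The assertions follow from $\dot R=R_r\dot r$, $2\dot\omega=(1+R_r)\dot r$ and $\omega>r$.
\end{proof}

We set $\omega_n=\omega(\Theta_n)$ and $\omega_c=\omega(\Theta_1^c)$. By \eqref{par}, $\omega>b^2$ and $L>n\pi/\sqrt{2\omega}$. This proves Theorem \ref{main2}(1).

For $n=1$, \eqref{ric} and \eqref{sn} give
\begin{equation}\label{value}
b\,\varphi(0)^2=b(\omega-b^2)\mp|b|\sqrt{(r-b^2)(2\omega-r-b^2)},
\end{equation}
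with the upper sign for $\Theta<3\pi/2$ and the lower sign otherwise. The square root increases with $r<\omega$. Hence $\zeta_{\omega,Z}$ is the branch $\pi<\Theta\leq\Theta_1$.

\section{Stability of periodic peaks for NLS-$\delta$}

\subsection{Counting the negative eigenvalues}

The Hessian of $E(u)+\frac\omega2\|u\|^2$ at a positive solution $\varphi$ acts on real and imaginary parts through
$$
\mathcal L_1=A_Z+\omega-(p+1)\varphi^p,\qquad\mathcal L_2=A_Z+\omega-\varphi^p .
$$
Both operators have discrete spectrum and preserve parity. Since $\mathcal L_2\varphi=0$ and $\varphi>0$, the operator $\mathcal L_2$ is nonnegative and its kernel is spanned by $\varphi$.

\begin{lema}\label{index}
Let $Z\ne0$ and let $\varphi$ have type $n$.
\begin{enumerate}
\item On odd functions, $\mathcal L_1$ has exactly $n$ negative eigenvalues and trivial kernel.
\item On even functions, the number of negative eigenvalues is one more than the number of zeros of $\psi$ in $(0,L)$. The kernel is trivial if and only if $\psi(L)\neq0$.
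\item If $n=0$, then $\psi>0$ on $(0,L]$. If $n\geq2$, then $\psi$ has a zero in $(0,L)$.
\item Let $p=2$ and $n=1$. Then $\psi>0$ on $(0,L]$ if $\Theta<\Theta_1$, and $\psi$ has a zero in $(0,L)$ if $\Theta>\Theta_1$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) On odd functions we have a Dirichlet problem on $(0,L)$. The function $U'$ solves its differential equation with eigenvalue zero. It vanishes at $0$, has $n$ zeros in $(0,L)$, and does not vanish at $L$. Sturm's oscillation theorem gives the claim.

(2) On even functions the boundary conditions are $v'(0)=0$ and $v'(L)=bv(L)$, in the variable $y$. With $v=Ug$ the eigenvalue problem becomes
$$
-(U^2g')'-pU^{p+2}g=\lambda U^2g,\qquad g'(0)=g'(L)=0 .
$$
The Pr\"ufer angle given by $\tan\theta=-U^2g'/g$ and $\theta(0)=0$ satisfies
$$
\theta'=U^{-2}\sin^2\theta+(pU^{p+2}+\lambda U^2)\cos^2\theta .
$$
The value $\theta(L)$ increases with $\lambda$, and the eigenvalues are the roots of $\theta(L)=j\pi$, $j\geq0$. For $\lambda=0$ we have $g=f$ by \eqref{var}. In that case $\theta'>0$, and $\theta\in\pi\mathbb Z$ exactly at the zeros of $f'=-p\psi$. The claim follows.

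(3) The first statement is Lemma \ref{key}. If $n\geq2$, then $w'$ has two zeros in $(0,L)$ by Rolle's theorem. The functions $\psi$ and $w'$ are independent solutions of $Jh=0$, so their zeros interlace.

(4) By Lemma \ref{key} and interlacing, $\psi$ has exactly one zero in the range $0<\vartheta<3\pi/2$. This settles the case $\Theta\geq3\pi/2$. For $\Theta<3\pi/2$ we need the sign of $\psi(L)$. Keep $\omega$ fixed and put $s(r)=\omega-\varepsilon\sqrt{r(2\omega-r)}$. Differentiating the identity $w(F(r,2\omega-r);s(r),\omega)=b$ we get
$$
w'(L)(F_r-F_R)=\psi(L)s'(r).
$$
Both $w'(L)$ and $s'(r)$ have the sign of $-\varepsilon$. So $\psi(L)$ has the sign of $F_r-F_R=-F_R(1+R_r)$, which is that of $\Theta_1-\Theta$.
\end{proof}

\subsection{Convexity condition: reduction to $Z=0$}

Wherever $\psi(y)\neq0$, define
$$
D(y)=N_\omega(y)+N_s(y)\frac{w_\omega(y)}{\psi(y)} .
$$
This is the derivative of $N(y)$ with respect to $\omega$ when $s$ is adjusted so as to keep $w(y)$ fixed. In particular,
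\begin{equation}\label{slope}
\partial_\omega\|\phi_{\omega,Z}\|^2=2D(L).
\end{equation}
Also $D(0+)=0$, because $w_\omega/\psi\to1$ as $y\to0$. From \eqref{ric} and \eqref{var},
\begin{equation}\label{Ns}
N_\omega'=\frac2p\,\sigma(1-w_\omega'-2ww_\omega),\qquad N_s'=\frac2p\,\sigma(\psi'+2w\psi).
\end{equation}

\begin{lema}\label{small}
If $p\leq2$, then $D(L)>0$ for every solution of type $0$.
\end{lema}

\begin{proof}
The function $h=w_\omega-w_\omega(L)\psi/\psi(L)$ satisfies $Jh=pw$ and $h(0)=h(L)=0$. By \eqref{Ns} and an integration by parts,
$$
\frac p2D(L)=\int_0^L\sigma(1-h'-2wh)=\int_0^L\sigma-I,\qquad I=p\int_0^L\sigma wh .
$$
The quotient $h/\chi$ is smooth on $[0,L]$, vanishes at $L$, and is not identically zero. Moreover $\kappa\geq2p\geq p^2$. So \eqref{chi} and the Cauchy--Schwarz inequality give
$$
I=\int_0^L\sigma hJh=\int_0^L\sigma\chi^2\Big[\Big(\frac h\chi\Big)'\Big]^2+\kappa\int_0^L\sigma w^2h^2>p^2\int_0^L\sigma w^2h^2\geq\frac{I^2}{\int_0^L\sigma}.
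$$
Hence $0<I<\int_0^L\sigma$.
\end{proof}

For larger powers we let the endpoint move.

\begin{lema}\label{uni}
Let $p\geq2$. Assume that $U>0$ on $[0,\ell]$ and $w\neq0$ on $(0,\ell)$. Then there is $y_0\in(0,\ell]$ such that $D'>0$ on $(0,y_0)$ and $D'<0$ on $(y_0,\ell)$. If $w<0$ on $(0,\ell)$, then $N_s$ has the sign of $D'$ on $(0,\ell]$.
\end{lema}

\begin{proof}
Recall that $\psi>0$ on $(0,\ell]$, and put $G(y)=p\int_0^y\sigma w\psi$. By \eqref{green}, \eqref{Js} and \eqref{Ns},
$$
\sigma(\psi'w_\omega-\psi w_\omega')=G,\qquad N_s=\frac2p(\sigma\psi+G).
$$
It follows that
\begin{equation}\label{Dp}
\frac p2D'=\sigma+\frac G\psi-(\sigma\psi+G)\frac G{\sigma\psi^2}=\frac{(\sigma\psi)^2-G^2}{\sigma\psi^2}.
\end{equation}
Thus $D'$ has the sign of $H=\sigma\psi-|G|$, and $N_s=2H/p$ if $w<0$. We have $H(0)=0$ and $H'(0)>0$. It suffices to show that $H'$ has at most one zero in $(0,\ell)$ and is negative after it.

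If $w<0$, then $H'=\sigma\rho f$ by \eqref{var}, and $f$ is strictly decreasing.

If $w>0$, then $H'=\sigma\xi$ with $\xi=\rho f-2pw\psi$. At a zero of $\xi$, identity \eqref{wr} becomes
$$
p\sigma w\psi\,(2w'+\rho)=\sigma(0)w'(0)>0 .
$$
At the same point \eqref{ric} and \eqref{var} give
$$
\xi'=-p\psi\,\big[2w'+\rho+2(p-2)w^2\big]<0 .
$$
So $\xi$ can only cross zero downward.
\end{proof}

\begin{lema}\label{outer}
If $2\leq p\leq4$, then $D(L)>0$ for every solution of type $0$ with $c\leq0$.
\end{lema}

\begin{proof}
Here $w<0$ and $w'<0$ on $(0,L]$. We differentiate the scaling law $U(y;\lambda^2s,\lambda^2\omega)=\lambda^{2/p}U(\lambda y;s,\omega)$ at $\lambda=1$. This gives $2\omega w_\omega-2s\psi=w+yw'$ and $2\omega N_\omega+2sN_s=\beta N+yU^2$, whence
\begin{equation}\label{scal}
2\omega D=\beta N+yU^2+\frac{N_s}{\psi}(w+yw').
\end{equation}
Apply Lemma \ref{uni} with $\ell=L$. If $y_0=L$, we are done. Otherwise $D(y_0)>0$, $N_s(y_0)=0$ and $N_s(L)\leq0$. Since $\beta\geq0$, formula \eqref{scal} at $y_0$ shows that $\omega>0$. At $L$ it then shows that $D(L)>0$.
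\end{proof}

When $c>0$, Lemma \ref{uni} allows us to replace $L$ by the half period of $U$. There $w=0$, which is the boundary condition for $Z=0$.

\subsection{Convexity condition for $Z=0$}

Normalize $\omega=1$ and let $V(U)=U^2-\frac2{p+2}U^{p+2}$ for $U>0$. The nonconstant positive periodic orbits are
$$
U'^2=V(U)-c,\qquad c=\frac p{p+2}e^{-\tau},\quad\tau>0 .
$$
Let $T(\tau)$ be the half period and $m(\tau)=\int_0^TU^2$. Both functions are smooth for $\tau>0$ and tend to $\pi/\sqrt p$ as $\tau\to0$. Put
$$
\gamma=\frac p{2(p+2)},\qquad a=\frac1{12}+\frac p{24}+\frac\gamma{12}=\frac{(p+1)(p+4)}{24(p+2)},
$$
$$
\Phi(t)=\frac1{1-e^{-t}}+\frac1{1-e^{-pt/2}}-\frac1{2\sinh\gamma t}.
$$
The poles at $t=0$ cancel, and $\Phi(0)=1$. The next lemma is proved in the Appendix.

\begin{lema}\label{kernel}
For $t\geq0$ we have $0<\Phi'(t)\leq\Phi'(0)=a$. If $p^2<10$, then also $\Phi'(t)\geq a(1-t^2/10)$.
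\end{lema}

\begin{lema}\label{volt}
For all $p>0$ and $\tau>0$,
\begin{gather}
m'(\tau)=e^{-\tau}\big(T'(\tau)-\gamma T(\tau)\big),\label{mp}\\
\tau T'(\tau)=\int_0^\tau\Phi'(t)\,T(\tau-t)\,dt.\label{Tp}
\end{gather}
\end{lema}

\begin{proof}
Let $\mathcal A=\int_0^TU'^2\,dy=\int_{V>c}(V-c)^{1/2}dU$, so that $d\mathcal A/d\tau=cT/2$. The equation and its first integral give
$$
\mathcal A=\int_0^TU^{p+2}-m,\qquad \mathcal A=m-\frac2{p+2}\int_0^TU^{p+2}-cT .
$$
Hence $pm=(p+4)\mathcal A+(p+2)cT$, and differentiation yields \eqref{mp}.

Next, $T=\int_{V>c}(V-c)^{-1/2}dU$. Put $\nu=2/p$ and let $z>0$. We integrate first in $c$ and then substitute $t=\frac2{p+2}U^p$. With $B$ the Beta function, the result is
\begin{align*}
\widehat T(z)&=(1+\nu)^zB(z,\tfrac12)\int_{V>0}V^{z-1/2}dU\\
&=\frac{\sqrt\pi}p\Big(\frac{(1+\nu)^{1+\nu}}{\nu^\nu}\Big)^z\frac{\Gamma(z)\Gamma(\nu z)}{\Gamma((1+\nu)z+\frac12)} .
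\end{align*}
For $x>0$ and $\alpha\geq0$, Gauss's integral for $\Gamma'/\Gamma$ gives
$$
\Psi_\alpha(x):=\log x-\frac{\Gamma'}\Gamma(x+\alpha)=\int_0^\infty e^{-xt}\Big(\frac{e^{-\alpha t}}{1-e^{-t}}-\frac1t\Big)dt .
$$
Since $2\gamma(1+\nu)=1$, we find
$$
-\widehat T'(z)/\widehat T(z)=\Psi_0(z)+\nu\Psi_0(\nu z)-(1+\nu)\Psi_{1/2}((1+\nu)z)=\widehat\Phi(z).
$$
By uniqueness of the Laplace transform, $\tau T(\tau)=\int_0^\tau\Phi(\tau-t)T(t)\,dt$. Differentiating and using $\Phi(0)=1$, we obtain \eqref{Tp}.
\end{proof}

In particular $T'>0$, which is the known monotonicity of the period \cite{y}, \cite{bdl}. Now fix $\ell>0$. By scaling, the positive solutions with half period $\ell$ have
\begin{equation}\label{half}
\omega=\Big(\frac{T(\tau)}\ell\Big)^2,\qquad N(\ell)=\Big(\frac{T(\tau)}\ell\Big)^\beta m(\tau),\qquad w(\ell)=0 .
\end{equation}
Hence $D(\ell)$ \emph{has the sign of} $(T^\beta m)'(\tau)$, whether $U(0)$ is the maximum or the minimum of $U$.

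\begin{teo}\label{zero}
If $p\leq p_*$, then $(T^\beta m)'>0$ for all $\tau>0$. If $p>p_*$, this derivative is negative for small $\tau$. If $p<4$, it is positive for large $\tau$.
\end{teo}

\begin{proof}
Let $\eta=T'/T$ and $Y=e^\tau m/T$. By \eqref{mp},
\begin{equation}\label{P}
\begin{aligned}
(T^\beta m)'&=e^{-\tau}T^{\beta+1}\big[\eta(1+\beta Y)-\gamma\big]\\
&=\frac{4a}p\,e^{-\tau}T^{\beta+1}\Big[P(\tau)-\frac{3p^2}{(p+1)(p+4)}\Big],
\end{aligned}
\end{equation}
where
$$
P=\frac\eta a\Big[1+\Big(1-\frac p4\Big)(Y-1)\Big].
$$
The inequality $3p^2\leq(p+1)(p+4)$ is equivalent to $p\leq p_*$. By \eqref{Tp}, $P\to1$ as $\tau\to0$. This proves the second assertion.

Since $T$ increases, \eqref{Tp} and Lemma \ref{kernel} give $0<\eta\leq a$. Therefore $T(\tau-t)\geq e^{-at}T(\tau)$, and a second use of \eqref{Tp} gives
\begin{equation}\label{eta}
\tau\eta(\tau)\geq\int_0^\tau\Phi'(t)e^{-at}dt .
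\end{equation}
By \eqref{mp}, $Y'=1-\gamma+(1-\eta)(Y-1)$, and $Y(0)=1$. Therefore
\begin{equation}\label{Y}
Y(\tau)-1\geq(1-\gamma)\int_0^\tau e^{(1-a)t}dt .
\end{equation}
If $p<4$, then $a<1$, and these two bounds show that $P\to\infty$ as $\tau\to\infty$. This is the third assertion.

As $p_*^2<10$, the first assertion will follow if we prove that $P(\tau)>1$ whenever $p^2<10$ and $\tau>0$. For such $p$,
$$
a\leq\frac14,\qquad\Big(1-\frac p4\Big)(1-\gamma)=\frac{16-p^2}{8(p+2)}\geq\frac17 .
$$
So by \eqref{Y} the bracket in $P$ is at least
$$
q(\tau)=1+\frac\tau7+\frac{3\tau^2}{56}+\frac{3\tau^3}{224}.
$$
By \eqref{eta} and Lemma \ref{kernel},
$$
\frac{\tau\eta}a\geq\int_0^{\min\{\tau,2\}}\Big(1-\frac{t^2}{10}\Big)\Big(1-\frac t4\Big)dt .
$$
For $0<\tau\leq2$ we obtain
\begin{align*}
P&\geq\Big(1-\frac\tau8-\frac{\tau^2}{30}+\frac{\tau^3}{160}\Big)q(\tau)\\
&=1+\frac\tau{56}+\frac{\tau^2}{420}+\tau^3\Big(\frac{11}{1344}-\frac{23\tau+\tau^2}{8960}\Big)+\frac{3\tau^6}{35840}>1,
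\end{align*}
because $50/8960<11/1344$. For $\tau\geq2$ the last integral equals $4/3$, so $P\geq4q(\tau)/(3\tau)$. With $x=\tau-3\geq-1$,
$$
224\Big(q(\tau)-\frac{3\tau}4\Big)=5+17x+39x^2+3x^3\geq5+17x+36x^2>0 .
$$
Thus $P>1$ in this case too.
\end{proof}

We can now return to the defect.

\begin{teo}\label{convex}
Under the hypotheses of {\rm(3)} or {\rm(5)} in Theorem \ref{main1}, with a suitable $C_p$, we have $\partial_\omega\|\phi_{\omega,Z}\|^2>0$. If $p>p_*$, there is $\omega>0$ such that this derivative is negative for all small $Z\neq0$.
\end{teo}

\begin{proof}
For the first statement, \eqref{slope} and Lemmas \ref{small} and \ref{outer} leave only the case $2<p<4$, $c>0$. Then $U$ is periodic, with half period $\ell=T(\tau)/\sqrt\omega>L$. By Lemma \ref{uni} and $D(0+)=0$, the inequality $D(\ell)>0$ implies $D(L)>0$.

If $p\leq p_*$, then $D(\ell)>0$ by Theorem \ref{zero}. If $p_*<p<4$, choose $\tau_p$ such that $(T^\beta m)'>0$ on $[\tau_p,\infty)$, and put $C_p=T(\tau_p)^2$. Since $c>0$ implies $\omega>b^2$, the hypothesis in (5) gives $T(\tau)^2>\omega L^2\geq C_p$. So $\tau>\tau_p$, and again $D(\ell)>0$.

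Let $p>p_*$. Choose $\tau$ with $(T^\beta m)'(\tau)<0$ and put $\omega=T(\tau)^2/L^2$. The corresponding orbit gives two values $s_\pm$ such that $\pm w>0$ on $(0,L)$, $w(L)=0$ and $D(L)<0$. By Lemma \ref{key}, $\psi(L)>0$. Hence for small $b$ with $\pm b>0$ the equation $w(L;s,\omega)=b$ has a root close to $s_\pm$. It gives a solution of type $0$, because the zeros of $w(\cdot\,;s_\pm,\omega)$ at $0$ and $L$ are simple. By continuity $D(L)<0$ for this solution.
\end{proof}

\subsection{Convexity condition for the dnoidal-peaks}

We use the notation of Subsection \ref{cubic}.

\begin{prop}\label{massc}
Let $p=2$. Along the curve of solutions of type $n\geq1$,
\begin{equation}\label{Ndot}
\frac12\frac d{d\Theta}\|\varphi\|^2=\Delta(\Theta)-r\cot\Theta\int_0^\Theta\frac{\cos^2\vartheta}\Delta\,d\vartheta=\frac{R-r}2\,\dot R\int_0^\Theta\frac{d\vartheta}{\Delta^3}.
\end{equation}
Consequently $\partial_\omega\|\zeta_{\omega,Z}\|^2$ has the sign of $\omega-\omega_c$ on $(\omega_1,\infty)$, and its zero is simple.
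\end{prop}

\begin{proof}
By \eqref{ric} and \eqref{sn},
$$
\frac12\|\varphi\|^2=\int_0^L(\omega-w^2)\,dy-b=\int_0^\Theta\Delta\,d\vartheta-\frac{R-r}2L-b .
$$
When we differentiate, the terms containing $\dot R$ cancel by \eqref{par}, and the first equality results. Next we integrate the identity
$$
\frac{\cos^2\vartheta}\Delta=\frac d{d\vartheta}\Big(\frac{\sin\vartheta\cos\vartheta}\Delta\Big)+(R-r)\frac{\sin^2\vartheta}{\Delta^3}
$$
and use $\Delta(\Theta)^2-r\cos^2\Theta=R-r$. The middle member of \eqref{Ndot} becomes $R-r$ times the right side of the first equation in \eqref{Rdot}. This is the second equality. The last statement follows from Proposition \ref{fold}.
\end{proof}

Let us compare this with \cite{ap} for $Z<0$. The waves constructed there have type $1$, with maximum $\eta_1$ and minimum $\eta_2$, so that $r=(\eta_1-\eta_2)^2/2$. Of the two values of $\varphi(0)$ in \eqref{value} the larger one is selected, which means that $\Theta<3\pi/2$. So their period function is $2F(r,2\omega-r)$, with $n=1$. The existence result \cite[Theorem 5.5]{ap} assumes $\omega>Z^2/4$, $\omega>\pi^2/(2L^2)$ and $2L>T_1(\omega,Z)$, where $T_1$ is the limit of this period as $r\downarrow b^2$. The last condition reads
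\begin{equation}\label{adm}
L>F(b^2,2\omega-b^2)=\frac3{\sqrt{2\omega-b^2}}\,\mathbf K\Big(\frac{b^2}{2\omega-b^2}\Big).
\end{equation}
Under \eqref{adm}, the convexity of $F$ forces $F_r-F_R>0$ at a root of $F(r,2\omega-r)=L$. Thus $\Theta<\Theta_1$, and their wave is $\zeta_{\omega,Z}$. Even \eqref{adm} does not guarantee a positive slope.

\begin{prop}\label{example}
For $Z=-2\sqrt{14}$ and $\omega=35/2$ there is $L$ such that \eqref{adm} holds and $\omega_1<\omega<\omega_c$.
\end{prop}

\begin{proof}
Take $r=15$, $R=20$ and $L=F(15,20)$. Then $\cot\Theta=1/\sqrt{14}$, $\Delta(\Theta)=\sqrt6$, and $3\pi/2-\Theta=\arcsin(1/\sqrt{15})<0.262$. We use the standard values
$$
\mathbf K(3/4)=2.15651\ldots,\quad\mathbf E(3/4)=1.21105\ldots,\quad\mathbf K(2/3)=2.02895\ldots
$$
Since $\Delta\geq\sqrt5$,
$$
\sqrt{20}\,L>3\mathbf K(3/4)-0.524>5.945>3\sqrt{20/21}\,\mathbf K(2/3).
$$
This is \eqref{adm}, so $\Theta<\Theta_1$. If we extend the integral up to $3\pi/2$, we see that the middle member of \eqref{Ndot} exceeds
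$$
\sqrt6-3\sqrt{20/14}\,\big[\mathbf E(3/4)-\tfrac14\mathbf K(3/4)\big]>2.44-2.41>0 .
$$
Hence $\Theta>\Theta_1^c$.
\end{proof}

\subsection{Stability results}

We shall use three published results. In the first two, $\omega\mapsto\varphi_\omega$ is a smooth curve of positive solutions along which $\mathcal L_1$, restricted to $X$, has exactly one negative eigenvalue and trivial kernel.
\begin{enumerate}
\item[(A)] If $\partial_\omega\|\varphi_\omega\|^2>0$, then $\varphi_\omega$ is stable in $X$ \cite{gss}.
\item[(B)] If $E\in C^3(X)$, $\partial_\omega\|\varphi_\omega\|^2=0$ and $\partial_\omega^2\|\varphi_\omega\|^2\neq0$, then $\varphi_\omega$ is unstable in $X$. This is due to Comech and Pelinovsky \cite{cp}, and we use the version of Ohta \cite[Corollary 2]{oh}.
\item[(C)] A fixed point of a $C^2$ map in a Banach space is Lyapunov unstable if the derivative at that point has spectral radius greater than one \cite{hpw}.
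\end{enumerate}
For (B) we give $X$ the inner product $\langle(A_Z+\omega_0+1)u,v\rangle$. Ohta's regularity hypothesis on the wave is then $(A_Z+\omega_0+1)\varphi_\omega\in X$, which follows from \eqref{ell}. His coercivity hypothesis follows from the compactness of the embedding $X\subset L^2_{per}$.

The next lemma combines the variational argument of Vakhitov and Kolokolov \cite{vk} with (C). It allows any number of negative eigenvalues.

\begin{lema}\label{inst}
A positive solution $\varphi$ is unstable in $X$ in each of the following cases.
\begin{enumerate}
\item $\mathcal L_1$ has at least two negative eigenvalues on $X$.
\item $\varphi$ lies on a smooth curve of solutions $(\omega,\varphi)$, and at this point the derivatives of $\omega$ and $M=\|\varphi\|^2$ satisfy $\dot M\neq0$ and $\dot M\dot\omega\leq0$.
\end{enumerate}
\end{lema}

\begin{proof}
In both cases there is a real $z\in X$ with $\langle z,\varphi\rangle=0$ and $\langle\mathcal L_1z,z\rangle<0$. This is clear in case (1). In case (2) take $z=\dot M\varphi-2M\dot\varphi$. Since $\mathcal L_1\dot\varphi=-\dot\omega\varphi$,
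$$
\langle\mathcal L_1z,z\rangle=-p\dot M^2\int_{-L}^L\varphi^{p+2}dx+2M^2\dot M\dot\omega<0 .
$$

Now minimize $\langle\mathcal L_1v,v\rangle$ over the real $v\in X$ with $\langle v,\varphi\rangle=0$ and $\langle\mathcal L_2^{-1}v,v\rangle=1$. For such $v$ we have
$$
\|v\|^4\leq\langle\mathcal L_2v,v\rangle,\qquad\langle\mathcal L_1v,v\rangle\geq\langle\mathcal L_2v,v\rangle-C\|v\|^2 .
$$
So minimizing sequences are bounded in $X$, and by compactness a negative minimum $-\lambda^2$, $\lambda>0$, is attained. A minimizer satisfies $\mathcal L_1v+\lambda^2\mathcal L_2^{-1}v\in\mathbb R\varphi$. Hence $v_*=v-i\lambda^{-1}\mathcal L_1v$ belongs to $X$, and $e^{\lambda t}v_*$ solves the linearized equation $\partial_t(v_1+iv_2)=\mathcal L_2v_2-i\mathcal L_1v_1$.

As $\min\varphi>0$, the map $u\mapsto|u|^pu$ is smooth on a neighborhood of the orbit of $\varphi$ in $X$, for every $p>0$. Also $e^{-itA_Z}$ is a strongly continuous group on $X$. By Duhamel's formula, the map $\mathcal S:u(0)\mapsto e^{-i\omega}u(1)$ is smooth near its fixed point $\varphi$. Its derivative at $\varphi$ fixes $i\varphi$ and multiplies $v_*$ by $e^\lambda$. To remove the phase, put
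$$
\mathcal P(u)=\exp\Big(-i\arg\int_{-L}^Lu\varphi\,dx\Big)u,\qquad\mathcal M=\mathcal P\circ\mathcal S .
$$
The derivative $\Pi=\mathcal P'(\varphi)$ is a projection with kernel $\mathbb Ri\varphi$. So $\Pi v_*\neq0$ is an eigenvector of $\mathcal M'(\varphi)$ with eigenvalue $e^\lambda>1$. By (C), $\varphi$ is an unstable fixed point of $\mathcal M$. On the other hand, $\mathcal P$ is invariant under phase changes and $\mathcal M^j(u(0))=\mathcal P(u(j))$. Stability of the wave would therefore imply stability of this fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Item (1) follows from Section 3 and Proposition \ref{mono}. By Lemma \ref{index}, $\mathcal L_1$ has at least $n+1$ negative eigenvalues at a solution of type $n$, and at least two on even functions if $n\geq2$. So Lemma \ref{inst}(1) gives item (2). For $n=0$ there is exactly one negative eigenvalue and the kernel is trivial. Thus items (3) and (5) follow from Theorem \ref{convex} and (A). Item (4) follows from Theorem \ref{convex} and Lemma \ref{inst}(2).
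\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Item (1) was proved in Subsection \ref{cubic}, and item (2) is contained in Proposition \ref{massc}. In view of Theorem \ref{main1}, it remains to consider the solutions of type $1$ in $X=H^1_{per,even}$.

For $\Theta<\Theta_1$, Lemma \ref{index} shows that $\mathcal L_1$ has one negative eigenvalue and trivial kernel on $X$. If $\Theta<\Theta_1^c$, that is, for $\zeta_{\omega,Z}$ with $\omega>\omega_c$, the wave is stable by (A). If $\Theta=\Theta_1^c$, it is unstable by (B), since the zero of the slope is simple. If $\Theta_1^c<\Theta\leq\Theta_1$, then $\dot M>0$ and $\dot\omega\leq0$, so Lemma \ref{inst}(2) gives instability. Finally, if $\Theta>\Theta_1$, the wave is unstable by Lemma \ref{index} and Lemma \ref{inst}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{ground}]
Since $p<4$, a minimizer $u$ exists by the Gagliardo--Nirenberg inequality and compactness. Then $\varphi=|u|$ is also a minimizer. It solves \eqref{ell} for some $\omega$, and it is positive by uniqueness for the Cauchy problem of the profile equation. The equality $E(u)=E(|u|)$ forces the phase of $u$ to be constant. By minimality, $\mathcal L_1$ is nonnegative on the functions orthogonal to $\varphi$, in particular on odd functions. So $\varphi=\phi_{\omega,Z}$ by Lemma \ref{index}(1). By Theorem \ref{main1}(3), the mass determines $\omega$.
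\end{proof}

\section{Appendix}

Here we prove Lemma \ref{kernel}. We have
$$
\Phi'(t)=\frac{\gamma\cosh\gamma t}{2\sinh^2\gamma t}-\frac1{4\sinh^2(t/2)}-\frac p{8\sinh^2(pt/4)} .
$$
The function $S(x)=x^2/\sinh^2x$ is decreasing for $x>0$, and $\gamma<\min\{1/2,\,p/4\}$. Hence for $t>0$,
$$
t^2\Phi'(t)>\Big(1+\frac2p\Big)S(\gamma t)-S(t/2)-\frac2pS(pt/4)>0 .
$$
For the other bounds, write
$$
\Phi'(t)=\frac14\,g_1(t/2)+\frac p8\,g_1(pt/4)+\frac\gamma2\,g_2(\gamma t),
$$
where $g_1(x)=(\coth x-1/x)'$ and $g_2(x)=(1/x-1/\sinh x)'$. The partial fraction expansions of $\coth x$ and $1/\sinh x$ give
$$
\frac13-g_1(x)=\sum_{j\geq1}e_j,\qquad\frac16-g_2(x)=\sum_{j\geq1}(-1)^{j-1}e_j,
$$
with
$$
e_j=\frac2{x^2}(3+d_j)\Big(\frac{d_j}{1+d_j}\Big)^2,\qquad d_j=\frac{x^2}{j^2\pi^2}.
$$
The numbers $e_j$ decrease with $j$, and $0<e_j\leq6x^2/(j\pi)^4$. So both sums lie in $[0,x^2/15]$. It follows that
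$$
0\leq a-\Phi'(t)\leq\frac{t^2}{15}\Big(\frac1{16}+\frac{p^3}{128}+\frac{\gamma^3}2\Big).
$$
If $p^2<10$, then $p^3/128<p/16+1/16$. Also $\gamma^3/2<\gamma/8$. So the last parenthesis is less than $\frac18+\frac p{16}+\frac\gamma8=\frac32a$, and $a-\Phi'(t)\leq at^2/10$. \qed

\end{document}
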